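\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Previous Work}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs for $(1,1)$ L-space knots: the explicit description and non-left-orderable surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie described the $(1,1)$ L-space knots in $S^3$ and lens spaces as unions of a geodesic and two meridional arcs. He deduced that no L-space surgery on a $(1,1)$-knot in $S^3$ has left-orderable fundamental group. We give simpler proofs of both theorems. The main step is a planar separation argument. In a coherent diagram, it finds a loop through one basepoint that crosses each Heegaard curve in one direction only.
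\end{abstract}

\section{Introduction}

A rational homology sphere $Y$ is an L-space when $\widehat{HF}(Y)$ has rank $|H_1(Y)|$. Boyer, Gordon and Watson \cite{BGW} conjectured that the fundamental group of an L-space never carries a left-invariant total order. As usual, the trivial group does not count as left-orderable.

Dehn surgery supplies many test cases. An L-space knot is a knot with a nontrivial L-space surgery. In $S^3$ it is called positive if the slope can be taken positive. For a nontrivial positive L-space knot $K$ of genus $g(K)$, the finite L-space slopes are exactly those that are at least $2g(K)-1$ \cite{OS11}.

Let $Y=U_0\cup_\Sigma U_1$ be the genus one Heegaard splitting of $S^3$ or a lens space, which is unique up to isotopy \cite{Wal,BO}. A $(1,1)$-diagram $(\Sigma,\alpha,\beta,w,z)$ consists of a meridian $\alpha$ of $U_0$, a meridian $\beta$ of $U_1$, and two basepoints. Join the basepoints by an arc in $\Sigma-\alpha$ and by an arc in $\Sigma-\beta$, and push these arcs into $U_0$ and $U_1$. The knots obtained in this way are the $(1,1)$-knots. After removing empty bigons, every bigon contains a basepoint, and the diagram is called reduced. Greene, Lewallen and Vafaee found which reduced diagrams give L-space knots.

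\begin{theorem*}[{\cite[Theorem 1.2]{GLV}}]
The knot of a reduced $(1,1)$-diagram is an L-space knot exactly when the diagram is coherent. This means that $\alpha$ and $\beta$ can be oriented so that the boundary of each embedded bigon $(D,\partial D)\subseteq(\Sigma,\alpha\cup\beta)$ is an oriented cycle.
\end{theorem*}

Starting from this criterion, Nie \cite{Nie21} proved Theorems \ref{description}, \ref{D} and \ref{nonLO} below. We reprove all three from the same starting point. Give $\Sigma$ a flat metric, and call a meridional disk standard if its boundary is a geodesic.

\begin{theorem}\label{description}
The $(1,1)$ L-space knots in $Y$ are, up to isotopy, exactly the knots $\rho\cup\tau_0\cup\tau_1$ in which
\begin{enumerate}[label=(\alph*)]
\item $\rho$ is a geodesic arc in $\Sigma$;
\item for $i=0,1$, the arc $\tau_i$ is properly embedded in a standard meridional disk of $U_i$.
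\end{enumerate}
\end{theorem}

In $S^3$ we turn this description into a braid, different from the one used in \cite{Nie21}. Write $J_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$ for the braid in which strand $i$ circles once around the strands before it.

\begin{theorem}\label{braid}
Every nontrivial positive $(1,1)$ L-space knot in $S^3$ is the closure of an $n$-strand braid
$$J_2^{k_2}\cdots J_n^{k_n}\,\sigma_{n-1}\cdots\sigma_1$$
with $n\ge2$, all $k_i\ge0$, and $k_n\ge1$.
\end{theorem}

The link with orderability is the following notion from \cite{Nie20}.

\begin{definition}
Let $K\subset S^3$ be a nontrivial knot with group $G$, meridian $\mu$ and longitude $\lambda$. Then $K$ has property (D) if the following hold.
\begin{enumerate}
\item Whenever $G$ acts on $\mathbf R$ by increasing homeomorphisms, a point fixed by $\mu$ and $\lambda$ is fixed by $G$.
\item Every root-closed, conjugacy-closed submonoid of $G$ that contains $\mu^{-1}$ and $\mu^{2g(K)-1}\lambda$ also contains $\mu$.
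\end{enumerate}
\end{definition}

\begin{theorem}\label{D}
Property (D) holds for every nontrivial positive $(1,1)$ L-space knot in $S^3$.
\end{theorem}

\begin{theorem}\label{nonLO}
If Dehn surgery on a $(1,1)$-knot in $S^3$ yields an L-space, then the fundamental group of that L-space is not left-orderable.
\end{theorem}

The idea of straightening a diagram along a positive curve is Nie's. He first builds a positive arc from $w$ to $z$, using immersed rectangles and a recursion on signs. He then uses a weighted metric and an irrational foliation to get a positive loop through both basepoints. Our simplification is that a loop through \emph{one} basepoint is enough, because its complement is a flat annulus in which the path of the other basepoint can be pulled tight. Such a loop comes from a short separation argument (Lemma \ref{paths}). The ``if'' part of Theorem \ref{description} uses the point-pushing construction of \cite{GLV,Nie21}.

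The same loop, together with one arc, gives the first half of property (D) directly on the diagram. This adapts the comparison of signs in \cite[Lemma 7]{Nie21}, but needs no generators for the knot group and no formula for the longitude. For the second half we use the two-overpass argument of Clay, Lu and Staruch \cite[Section 3]{CLS}, which we reproduce in full. It applies at once to the braid in Theorem \ref{braid}, and it replaces the framing computation and the induction on subwords in \cite{Nie21}. The passage from a monotone lattice path to a braid of this form appears in the work of Galashin and Lam \cite{GL}.

Theorem \ref{nonLO} can also be deduced from Li's construction of taut foliations from left orders in Heegaard genus two \cite{Li}. That is a deeper result, and we do not use it. No result of \cite{Nie20,Nie21} is assumed below.

\section{Description of $(1,1)$ L-space knots}

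In this section we prove Theorem \ref{description}.

Take a reduced diagram, draw $\alpha$ running east, and cut $\Sigma$ along it. In the resulting annulus, $\beta$ has the standard form \cite{Ras05} sketched in Figure \ref{fig}. There is a family of nested \emph{rainbows} with feet on the southern boundary, surrounding a basepoint that we name $w$. There are equally many with feet on the northern boundary, surrounding $z$. The other arcs cross the annulus, and we call them \emph{band arcs}. Each rainbow forms an embedded bigon with a segment of $\alpha$. So if the diagram is coherent, we can and do orient $\beta$ so that every rainbow runs from west to east.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\draw[red,->] (0,0)--(7,0) node[right]{$\alpha$};
\draw[red,->] (0,3)--(7,3) node[right]{$\alpha$};
\draw[blue,->] (0.9,0) arc (180:0:0.7);
\draw[blue,->] (0.5,0) arc (180:0:1.1);
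\draw[blue,->] (4.4,3) arc (180:360:0.7);
\draw[blue,->] (4.0,3) arc (180:360:1.1);
\draw[blue,->] (3.1,0)--(3.1,3);
\draw[blue,->] (3.6,3)--(3.6,0);
\draw[blue,->] (6.6,0)--(6.6,3);
\node at (1.6,0.3) {$w$};
\node at (5.1,2.7) {$z$};
\fill (1.6,1.35) circle (1.5pt) node[above]{$h$};
\draw[red] (9,3)--(15,3) node[right]{$y=2N$};
\draw[red] (9,0)--(15,0) node[right]{$y=0$};
\draw[->] (11.3,0.5) .. controls (10.2,1.2) .. (10,3) node[above]{$p_1$};
\draw[->] (11.3,0.5) .. controls (13.4,1.4) .. (14,3) node[above]{$p_2$};
\draw[dashed,->] (13.8,0) .. controls (12.3,1.4) .. (12,3) node[above]{$p$};
\fill (11.3,0.5) circle (1.5pt) node[above]{$h$};
\end{tikzpicture}
\caption{Left: a sketch of a coherent diagram cut along $\alpha$. Right: the separation argument of Lemma \ref{paths}.}\label{fig}
\end{figure}

\subsection{The first step: a positive loop}

As in \cite{Nie21}, a path is \emph{positive} if it crosses $\alpha$ and $\beta$ only from right to left. Thus a positive path crosses $\alpha$ and the rainbows northward. It crosses northbound strands of $\beta$ westward, and southbound strands eastward.

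\begin{lemma}\label{paths}
A reduced coherent diagram with at least one rainbow contains
\begin{enumerate}[label=(\alph*)]
\item a positive simple closed curve $\gamma$ that passes through $w$, misses $z$, and crosses both $\alpha$ and $\beta$;
\item a path $\eta$ from $w$ to $z$ that crosses $\alpha$ at least once and only from left to right, and crosses $\beta$ only from right to left.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. First, generic vertical segments in the annulus of Figure \ref{fig} are positive. So a positive path can always be continued north, or traced back south, as far as we like. Second, $\beta$ is connected and is not made of band arcs alone. So if we follow it northward from a point of $\alpha\cap\beta$, we eventually enter a rainbow around $w$. If we follow it southward, we eventually enter a rainbow around $z$.

For (b), start at $w$, go to a corner of its bigon, and run southward alongside $\beta$ until it enters a rainbow around $z$. Then cross the remaining rainbows northward to $z$.

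For (a), let $h$ be a point just north of the outermost rainbow around $w$. We build two positive loops at $h$. Both begin by going north until just before $\alpha$.
\begin{itemize}
\item The first walks east to the first northbound strand of $\beta$. It follows alongside this strand northward until it enters a rainbow around $w$, necessarily at the \emph{western} foot.
\item The second walks west to the first southbound strand of $\beta$. It follows alongside this strand northward until it enters a rainbow around $w$, necessarily at the \emph{eastern} foot.
\end{itemize}
Each loop then crosses the remaining rainbows northward and returns to $h$. After passing to powers, the two loops cross $\alpha$ the same number $N\ge1$ of times. Let $u,v\in\mathbf Z^2$ be their homology classes.

Work in the universal cover, with $\alpha$ lifted to the lines $y\in\mathbf Z$, and with $w$ and $h$ in the strip $0<y<1$. Traverse each loop twice, starting at $h$, and stop on reaching the line $y=2N$. The first path stops at a point $p_1$ beside the western foot of a rainbow around $w+2u$. The second stops at a point $p_2$ beside the eastern foot of a rainbow around $w+2v$.

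Let $p$ be a point on the $\alpha$-side of the innermost bigon around $w+u+v$. Then $p$ lies between $p_1$ and $p_2$. If $u=v$, this holds because the two feet are on opposite sides of that bigon. If $u\ne v$, it holds because $w+u+v$ is a third lift of $w$, midway between the other two.

Trace a positive path back from $w+u+v$, through $p$, to the line $y=0$. In the half-plane $y\le2N$, our two paths from $h$ together separate $p$ from that line, so the new path meets one of them. Switching at a meeting point gives a positive path from $h$ to $w+u+v$. Precede it by the vertical segment from $w$ to $h$ and project to $\Sigma$. The result is a positive loop through $w$ that crosses $\alpha$.

Among positive loops through $w$ with at least one crossing, take one with the fewest crossings. It visits no component of $\Sigma-\alpha-\beta$ twice, so it can be drawn as a simple curve missing $z$. It enters the bigon of $w$ across $\alpha$ and leaves across $\beta$.
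\end{proof}

\subsection{The second step: moving a basepoint}\label{moving}

Thicken the Heegaard torus, so that $Y=U_0\cup(\Sigma\times[0,1])\cup U_1$. Fix an origin $O\in\Sigma$, and geodesic meridians $\alpha_0$ of $U_0$ and $\beta_1$ of $U_1$ that miss $O$. Call a path $\rho\colon[0,1]\to\Sigma-\{O\}$ \emph{admissible} if $\rho(0)\notin\alpha_0$ and $\rho(1)\notin\beta_1$. Let $K(\rho)$ be the knot made of $\{O\}\times[0,1]$, the graph of $\rho$, and a trivial arc in each solid torus that avoids the disk bounded by $\alpha_0$ or $\beta_1$. Cutting along such a disk leaves a ball, where a trivial arc is determined by its ends. Hence a homotopy through admissible paths does not change $K(\rho)$.

Let $\phi_t$, $0\le t\le1$, be a path of homeomorphisms of $\Sigma$ isotopic to the identity. The map $(x,t)\mapsto(\phi_t(x),t)$ shows the following.
\begin{quote}
$(*)$ If $\phi_t(w)=O$ for all $t$, $\phi_0(\alpha)=\alpha_0$ and $\phi_1(\beta)=\beta_1$, then $(\Sigma,\alpha,\beta,w,z)$ represents $K(\rho)$, where $\rho(t)=\phi_t(z)$.
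\end{quote}

The knots $\rho\cup\tau_0\cup\tau_1$ of Theorem \ref{description} are exactly the knots $K(\rho)$ with $\rho$ geodesic. Indeed, let $a$ and $b$ be the geodesics through $O$ parallel to $\alpha_0$ and $\beta_1$. Perturb a geodesic $\rho$ so that it lies on a line of irrational slope missing $a\cap b$. Slide its ends along this line, keeping it admissible, until $\rho(0)\in a$ and $\rho(1)\in b$. Now $\rho$ is embedded, and the two trivial arcs can be placed in the disks bounded by $a$ and $b$. Collapsing $\Sigma\times[0,1]$ gives $\rho\cup\tau_0\cup\tau_1$. For the converse, take $O$ to be the common end of $\tau_0$ and $\tau_1$, and undo the collapse. (If some $\tau_i$ has length zero, first open it up by a small isotopy.)

\subsection{The last step}

\begin{proof}[Proof of Theorem \ref{description}]
Let $K$ be a $(1,1)$ L-space knot, given by a reduced coherent diagram. If there are no rainbows, all crossings of $\alpha$ and $\beta$ have the same sign. Then one isotopy makes both curves geodesic, and $(*)$ applies with $\rho$ constant.

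Otherwise take $\gamma$ from Lemma \ref{paths}, and isotope the whole diagram so that $\gamma$ is a geodesic through $w=O$. Since $\alpha$ always crosses $\gamma$ in the same direction, it meets the annulus $\Sigma-\gamma$ in parallel spanning arcs. So an isotopy that preserves $\gamma$ and fixes $w$ makes $\alpha$ geodesic. Another such isotopy makes $\beta$ geodesic. Run the first backward and then the second forward to obtain $\phi_t$ as in $(*)$. The path $\phi_t(z)$ stays in $\Sigma-\gamma$, which lifts to convex strips containing no lift of $O$. It is therefore homotopic in $\Sigma-\{O\}$, relative to its ends, to a geodesic.

Conversely, let $\rho$ be an admissible geodesic, which we may take to have irrational slope. Choose a vector field on $\Sigma$ that is everywhere parallel to $\rho$, equals $\rho'$ along $\rho$, and vanishes near $O$. Let $\phi_t$ be its flow. By $(*)$, the knot $K(\rho)$ has the diagram
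$$(\Sigma,\alpha,\beta,w,z)=\bigl(\Sigma,\alpha_0,\phi_1^{-1}(\beta_1),O,\rho(0)\bigr),$$
where we shift $\alpha_0$ slightly to make the curves transverse.

In the universal cover, the flow preserves a nonzero linear function $f$ that is constant along $\rho$. So $f$ is strictly monotone along the lifts of $\alpha$ and $\beta$. Orient both curves so that $f$ increases. Then any lift of $\alpha$ and any lift of $\beta$ visit their common points in the same order. Removing an empty bigon only deletes common points, so this remains true in the reduced diagram. There, both sides of any embedded bigon start at the same corner. Reversing $\alpha$ shows that the diagram is coherent, so $K(\rho)$ is an L-space knot.
\end{proof}

\section{Non-left-orderable surgeries}

In Subsections \ref{sec:braid} and \ref{sec:D}, $K$ is a nontrivial positive $(1,1)$ L-space knot in $S^3$. We write $G$ for its group and $g$ for its genus.

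\subsection{A positive braid representation}\label{sec:braid}

\begin{proof}[Proof of Theorem \ref{braid}]
Use coordinates $(x,y)$ on $\Sigma=\mathbf R^2/\mathbf Z^2$ with $\alpha_0=\{y=\frac12\}$ and $\beta_1=\{x=\frac12\}$. By Theorem \ref{description} and Subsection \ref{moving}, $K=K(\rho)$, where $\rho$ lifts to a segment from $(A,0)$ to $(0,B)$ that misses $\mathbf Z^2$. The reflections in the two axes extend to $S^3$. So, up to mirror image, we may assume $A,B>0$.

For $i\ge0$, let $\ell_i$ count the lattice points $(j,i)$ with $j\ge1$ in the triangle that $\rho$ cuts from the first quadrant. Let $n$ be the least positive index with $\ell_n=0$, and put $k_i=\ell_{i-1}-\ell_i\ge0$. Then $\rho$ is admissibly homotopic to the polygonal path through the points
$$(\ell_i+\tfrac14,\,i),\qquad i=0,1,\dots,n.$$
Indeed, the end of $\rho$ can slide freely in the strip $0<x<\frac12$. Any part of $\rho$ above $y=n$ lies in $0\le x<1$, and so can be retracted.

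Identify the complement of the core of $U_1$ with $\mathbf C\times\mathbf R/\mathbf Z$, so that $(x,y,t)\in\Sigma\times[0,1]$ corresponds to $((1+t)e^{2\pi\sqrt{-1}\,x},y)$. The graph of the polygonal path goes $n$ times around $\mathbf R/\mathbf Z$ while its modulus increases. As $y$ runs from $0$ to $1$, we therefore see $n$ points of distinct moduli, which start and finish on the positive imaginary axis. The $i$-th point from the center makes $k_i$ clockwise turns. Since the moduli are distinct, the points may turn one at a time. This gives $J_2^{k_2}\cdots J_n^{k_n}$, if we count clockwise crossings as positive.

The rest of the knot can be placed in the level $y=0$. It runs clockwise from the outermost point to the positive real axis, inward along that axis, and then to the innermost position. After a slight tilt, it carries the outermost strand past all the others on the same side as the first half of $J_n$ does. So it contributes $\sigma_{n-1}\cdots\sigma_1$. Since $K$ is nontrivial, $n\ge2$, and hence $k_n=\ell_{n-1}\ge1$.

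Thus $K$ or its mirror image is the closure of the stated braid. The Ozsv\'ath--Szab\'o invariant $\tau$ equals the genus both for positive L-space knots \cite{OS05} and for closures of positive braids \cite{Liv}, and it changes sign under mirroring. As $g>0$, the closure is $K$ itself.
\end{proof}

Let $c$ be the number of crossings of this braid. Seifert's algorithm on a positive diagram gives a surface of minimal genus \cite{Cro}, so
\begin{equation}\label{genus}
c-n=2g-1\ge1.
\end{equation}

\subsection{The property (D)}\label{sec:D}

Theorem \ref{D} follows from the next two lemmas.

\begin{lemma}\label{D1}
Let $G$ act on $\mathbf R$ by increasing homeomorphisms. If $\mu$ and $\lambda$ fix $s\in\mathbf R$, then $G$ fixes $s$.
\end{lemma}

\begin{proof}
Take a reduced coherent diagram of $K$. It has a rainbow, because $K$ is nontrivial. Let $D_\alpha\subset U_0$ and $D_\beta\subset U_1$ be disks that miss $K$ and are bounded by $\alpha$ and $\beta$.

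The action defines a flat $\mathbf R$-bundle over $S^3-K$ with ordered fibers. Over a connected set, two flat sections either coincide or one lies above the other everywhere. The point $s$ gives a flat section over $V-K$, where $V$ is a thin tubular neighborhood of $K$.

Cutting $U_0$ along $D_\alpha$ gives a ball in which $K$ is a trivial arc. The fundamental group of the complement of this arc is generated by a meridian, so our section extends over that complement to a flat section $s_0$. The limits of $s_0$ from the two sides of $D_\alpha$ are flat sections over a disk. Hence the jump of $s_0$ across $\alpha$, from right to left, has a constant sign $\varepsilon_0\in\{-1,0,1\}$. Define $s_1$ and $\varepsilon_1$ in the same way from $U_1$ and $D_\beta$. Near $w$ and near $z$ we have $s_0=s_1$.

Now take $\gamma$ and $\eta$ from Lemma \ref{paths}, regarded as paths that begin and end just beside the basepoints. Trivialize the bundle along either path by parallel transport. Then $s_0$ and $s_1$ become step functions that agree at both ends, so their total jumps are equal.

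Along $\gamma$, the total jumps have signs $\varepsilon_0$ and $\varepsilon_1$. Thus $\varepsilon_0=\varepsilon_1$. Along $\eta$, the total jump of $s_0$ has sign $-\varepsilon_0$, while that of $s_1$ is zero or has sign $\varepsilon_1$. Thus $\varepsilon_0=\varepsilon_1=0$.

So $s_0$ and $s_1$ are flat on all of $U_0-K$ and $U_1-K$. They agree near $w$, hence on the connected surface $\Sigma-\{w,z\}$. Together they form a global flat section, which means that $G$ fixes $s$.
\end{proof}

The proof of the second lemma is the argument of Clay, Lu and Staruch \cite[Section 3]{CLS}. It does not use roots.

\begin{lemma}\label{D2}
The conjugacy-closed submonoid $M\subseteq G$ generated by $\mu^{-1}$ and $\mu^{2g-1}\lambda$ contains $\mu$.
\end{lemma}

\begin{proof}
Write $e\le f$ when $f^{-1}e\in M$. This preorder is invariant under left and right multiplication. Every conjugate of $\mu$ is $\ge1$, and every conjugate of $\mu^{2g-1}\lambda$ is $\le1$. We must show $\mu\le1$.

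The braid of Theorem \ref{braid} contains two disjoint blocks $\sigma_{n-1}\cdots\sigma_1$: one at the start of a factor $J_n$, and one at the end. In each block, one strand crosses the other $n-1$. Turning the diagram over if necessary, we may assume that these two strands are overpasses. Let $m$ and $m'$ be their Wirtinger generators.

Travel once around $K$ from the first overpass, and record the generator overhead at each undercrossing. All $c$ crossings are positive, so we get a positive word $W$ of length $c$. It equals $m^c\lambda_m$, where the pair $(m,\lambda_m)$ is conjugate to $(\mu,\lambda)$. By \eqref{genus},
$$W=m^n\cdot m^{2g-1}\lambda_m\le m^n.$$
Deleting letters from $W$ can only lower it. Keep the $n-1$ letters $m$ from the first block, one letter $m'$ from the second block, and one further letter, which exists by \eqref{genus}. Moving this further letter to the front replaces it by a conjugate $\nu$, which is again conjugate to $\mu$. So for some $i$,
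\begin{equation}\label{ineq}
\nu\,m^i\,m'\,m^{n-1-i}\le m^n.
\end{equation}
As $\nu\ge1$, this gives $m'\le m$. Starting from the second overpass instead gives $m\le m'$. Substituting the latter in \eqref{ineq} yields $\nu m^n\le m^n$. Hence $\nu\le1$, and so $\mu\le1$.
\end{proof}

\subsection{The surgeries}

We finish with the usual deduction from property (D), as in \cite[Theorem 4.1]{Nie20}.

\begin{proof}[Proof of Theorem \ref{nonLO}]
Suppose that $p/q$-surgery on a $(1,1)$-knot $K$ is an L-space. If $K$ is trivial or $q=0$, its fundamental group is finite, hence not left-orderable. Otherwise we mirror if necessary and assume $p,q>0$. Then $K$ is a nontrivial positive L-space knot, and $p/q\ge2g-1$.

If the fundamental group were left-orderable, it would act on $\mathbf R$ by increasing homeomorphisms with no global fixed point, as every nontrivial countable left-orderable group does \cite{CR}. Pull this action back to the knot group $G$. Since $\mu^p\lambda^q$ acts trivially and $\gcd(p,q)=1$, there is a homeomorphism $\theta$ such that $\mu$ acts as $\theta^q$ and $\lambda$ acts as $\theta^{-p}$. By Lemma \ref{D1}, $\theta$ has no fixed point. After reflecting $\mathbf R$ if necessary, $\theta(s)>s$ for all $s$.

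The elements of $G$ that move no point upward form a conjugacy-closed submonoid. It contains $\mu^{-1}$. It also contains $\mu^{2g-1}\lambda$, which acts as $\theta^{(2g-1)q-p}$. It does not contain $\mu$, and this contradicts Lemma \ref{D2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 451--466.

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013), 1213--1245.

\bibitem{CLS} A. Clay, J. Lu and T. Staruch, \emph{A combinatorial approach to obstructing left-orderability of Dehn fillings}, arXiv:2607.15603.

\bibitem{CR} A. Clay and D. Rolfsen, \emph{Ordered groups and topology}, Graduate Studies in Mathematics 176, Amer. Math. Soc., 2016.

\bibitem{Cro} P. R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) 39 (1989), 535--552.

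\bibitem{GL} P. Galashin and T. Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem{GLV} J. E. Greene, S. Lewallen and F. Vafaee, \emph{$(1,1)$ L-space knots}, Compos. Math. 154 (2018), 918--933.

\bibitem{Li} T. Li, \emph{Taut foliations of 3-manifolds with Heegaard genus two}, arXiv:2202.00737.

\bibitem{Liv} C. Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. 8 (2004), 735--742.

\bibitem{Nie20} Z. Nie, \emph{On $1$-bridge braids, satellite knots, the manifold $v2503$ and non-left-orderable surgeries and fillings}, arXiv:2003.14296.

\bibitem{Nie21} Z. Nie, \emph{An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.

\bibitem{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005), 1281--1300.

\bibitem{OS11} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

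\bibitem{Ras05} J. Rasmussen, \emph{Knot polynomials and knot homologies}, in: Geometry and topology of manifolds, Fields Inst. Commun. 47, Amer. Math. Soc., 2005, 261--280.

\bibitem{Wal} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

\end{thebibliography}

\end{document}
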